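\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\h}{\mathsf h}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}

\begin{document}

\title[Burkholder's inequalities]{A short proof of Burkholder's inequalities in noncommutative symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Randrianantoanina and Wu that Burkholder's inequalities for conditioned square functions hold in every noncommutative symmetric space with the Fatou property whose Boyd indices both lie in $(1,2)$ or both lie in $(2,\infty)$. The only martingale inequalities we quote are Burkholder's inequality in $L_q$ for $q>2$ and Stein's inequality in $L_p$. The proof rests on one operation: multiplying the $n$-th martingale difference by $\E_{n-1}(h)$, for a fixed operator $h$. It yields a truncation that settles the upper range, and a duality that carries the result to the lower range.
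\end{abstract}

\maketitle

\section{Introduction}

Burkholder \cite{Bu} showed that, for $2\le q<\infty$, the $L_q$-norm of a classical martingale $f$ is determined by its conditional variances and the sizes of its increments:
\[
\|f\|_q\simeq_q \Big\|\Big(\sum_n \mathbb E_{n-1}|df_n|^2\Big)^{1/2}\Big\|_q+\Big(\sum_n\|df_n\|_q^q\Big)^{1/q}.
\]
For independent increments this is Rosenthal's inequality \cite{Ros}. A noncommutative martingale $x$ has two conditioned square functions, $s_c(x)$ and $s_r(x)$, and Junge and Xu \cite{JX} proved that
\begin{equation}\label{JX}
\|x\|_q\simeq_q\max\Big\{\Big(\sum_n\|dx_n\|_q^q\Big)^{1/q},\ \|s_c(x)\|_q,\ \|s_r(x)\|_q\Big\},\qquad 2\le q<\infty.
\end{equation}
They also obtained a dual statement for exponents between $1$ and $2$. Jiao extended these results to Lorentz spaces \cite{Ji1} and asked about general symmetric spaces \cite{Ji2}.

The answer is the main theorem of Randrianantoanina and Wu \cite{RW}. Let $\M$ be a semifinite von Neumann algebra, and let $E$ be a symmetric Banach function space on $(0,\infty)$ with the Fatou property and Boyd indices $p_E\le q_E$. If $2<p_E\le q_E<\infty$, then
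\begin{equation}\label{upper}
\|x\|_{E(\M)}\simeq_E\max\big\{\|dx\|_{E(\M\ot\ell_\infty)},\ \|s_c(x)\|_{E(\M)},\ \|s_r(x)\|_{E(\M)}\big\}.
\end{equation}
If $1<p_E\le q_E<2$, then
\begin{equation}\label{lower}
\|x\|_{E(\M)}\simeq_E\inf\big\{\|dx^d\|_{E(\M\ot\ell_\infty)}+\|s_c(x^c)\|_{E(\M)}+\|s_r(x^r)\|_{E(\M)}\big\},
\end{equation}
where $x=x^d+x^c+x^r$ ranges over the decompositions into martingales in $E(\M)$. These equivalences are not formal consequences of the $L_p$-case, because interpolation need not commute with intersections or sums.

Several proofs are known. Dirksen \cite{Dir} first obtained \eqref{upper}, from Burkholder--Gundy and dual Doob inequalities in symmetric spaces. The proof of \eqref{lower} in \cite{RW} starts from the weak type $(1,1)$ decomposition of \cite{Ra1}, builds a decomposition valid in all $L_p$, $1<p<2$, at once, and transfers it to $E$ by representing $E$ as a $J$-method interpolation space. Randrianantoanina, Wu and Xu \cite{RWX} reached the endpoint $2$. They combine that representation with a simultaneous Davis decomposition and the Burkholder--Gundy inequalities in $E(\M)$. Cadilhac and Ricard \cite{CR} found another route, through amalgamated free products, Voiculescu's inequality and the structure of $L_1$-optimal decompositions.

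The proof given here needs none of these tools. It uses \eqref{JX} and Stein's inequality \cite{PX}, both in $L_p$-spaces only, and the basic theory of symmetric spaces. For \eqref{upper}, we cut the differences of a self-adjoint martingale at a height $\lambda$, obtaining a sequence $(u_n)$, and form
\[
\E_{n-1}(e)\,u_n\,\E_{n-1}(e),\qquad\text{where}\quad e=\chi_{[0,\lambda^2]}\Big(\sum_n\E_{n-1}(u_n^2)\Big).
\]
Stein's inequality controls this sequence in $L_q$ and the remainder in $L_2$, which is all that Boyd's interpolation argument requires. The same multiplication, with another operator in place of $e$, produces martingales that norm $\|s_c(x)\|_{E(\M)}$. Then \eqref{lower} follows from \eqref{upper} by the Hahn--Banach theorem, an implication left open in \cite{RW}. The price is that the decomposition in \eqref{lower} is not explicit and may depend on $E$.

Several ideas are borrowed. Cutting the differences and then stopping the conditioned square function is classical. Noncommutative stopping arguments of this kind use Cuculescu's projections; see \cite{Ra2} and, closest to our truncation, the work \cite{JOWZ} on the constants in \eqref{JX}. The operators $\E_{n-1}(e)$ replace those projections. For a single conditional expectation, a two-sided compression by spectral projections occurs in \cite{CR}. The reduction of the upper range to $L_2+L_q$ appears in \cite{JSZZ}. Passing to the lower range by duality is the strategy of \cite{JX}, and Bekjan \cite{Bek} described the duals of conditioned Hardy spaces for separable $E$.

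Section~2 contains the background, the duality and the truncation. The theorem is proved in Section~3. Section~4 compares two definitions of the Hardy spaces and comments on the endpoint $2$.

\section{Definitions and preliminary results}

\subsection{Noncommutative spaces}

Let $\tau$ be a faithful normal semifinite trace on $\M$. For a $\tau$-measurable operator $x$, put
\[
\nu_\lambda(x)=\tau\big(\chi_{(\lambda,\infty)}(|x|)\big),\qquad \mu_t(x)=\inf\{\lambda>0:\nu_\lambda(x)\le t\}.
\]
We recall from \cite{FK} that $|x|^2\le|y|^2$ implies $\mu(x)\le\mu(y)$, and that
\begin{equation}\label{cheb}
\nu_{2\lambda}(x+y)\le\nu_\lambda(x)+\nu_\lambda(y)\le\lambda^{-p}\|x\|_p^p+\lambda^{-q}\|y\|_q^q .
\end{equation}

Let $E$ be a symmetric Banach function space on $(0,\infty)$. Whatever the underlying algebra, we write $\|x\|_E=\|\mu(x)\|_E$, with the value $\infty$ if $\mu(x)\notin E$. The space $E(\M)$ consists of the operators of finite norm. With $D_sf(t)=f(t/s)$, the Boyd indices $p_E$ and $q_E$ are the limits of $\log s/\log\|D_s\|_{E\to E}$ as $s\to\infty$ and $s\to0$, respectively. The Fatou property says that $0\le f_k\uparrow f$ implies $\|f_k\|_E\uparrow\|f\|_E$.

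Call $E$ \emph{admissible} if it has the Fatou property and $1<p_E\le q_E<\infty$. We use the following standard facts about admissible spaces; see \cite[Section~2.b]{LT} and \cite{DDP}. The K\"othe dual $E^\times$ is admissible, its indices are the conjugate exponents of $q_E$ and $p_E$, and $E^{\times\times}=E$. If $1\le p<p_E\le q_E<q<\infty$, there are continuous inclusions
\begin{equation}\label{incl}
L_p(\M)\cap L_q(\M)\subseteq E(\M)\subseteq L_p(\M)+L_q(\M).
\end{equation}
H\"older's inequality $|\tau(y^*x)|\le\|x\|_E\|y\|_{E^\times}$ holds, and for $x\in L_1(\M)+\M$,
\begin{equation}\label{kothe}
\|x\|_E=\sup\big\{|\tau(y^*x)|:\ y\in L_1(\M)\cap\M,\ \|y\|_{E^\times}\le1\big\}.
\end{equation}
Constants implicit in $\lesssim$ and $\simeq$ depend only on $E$ and on the exponents involved.

\subsection{Function spaces and interpolation}

Fix $1\le p<q<\infty$. For $\lambda>0$, let $x^{\le\lambda}=x\chi_{[0,\lambda]}(|x|)$, $x^{>\lambda}=x-x^{\le\lambda}$, and
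\[
\Psi_\lambda(x)=\lambda^{-p}\|x^{>\lambda}\|_p^p+\lambda^{-q}\|x^{\le\lambda}\|_q^q
=\int_0^\infty\min\Big\{\Big(\frac{\mu_t(x)}{\lambda}\Big)^p,\Big(\frac{\mu_t(x)}{\lambda}\Big)^q\Big\}\,dt .
\]
This quantity increases with $\mu(x)$ and is additive on direct sums. The only interpolation result we need is Boyd's theorem, in a distributional form whose idea comes from \cite{Dir}.

\begin{lemma}\label{boyd}
Suppose that $p<p_E\le q_E<q$. Let $x$ and $z$ be measurable operators, possibly over different algebras, with $\nu_{2\lambda}(z)\le C\Psi_\lambda(x)$ for all $\lambda>0$. Then $\|z\|_E\le C'\|x\|_E$, where $C'$ depends only on $C,E,p,q$.
\end{lemma}

\begin{proof}
We may assume that $f=\mu(x)\in E$. For $k\in\mathbb Z$, let $m_k=\min\{2^{kp},2^{kq}\}$. Let $g$ be a sum of disjointly supported equimeasurable copies of the functions $2^{-k}D_{m_k}f$. If $p<p_0<p_E$ and $q_E<q_0<q$, then $\|D_s\|\lesssim\max\{s^{1/p_0},s^{1/q_0}\}$, so
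\[
\|g\|_E\lesssim\Big(\sum_{k\ge0}2^{k(p/p_0-1)}+\sum_{k<0}2^{k(q/q_0-1)}\Big)\|f\|_E\lesssim\|x\|_E .
\]
Keeping only the largest term of the sum below, we also have
\[
\nu_\lambda(g)=\int_0^\infty\sum_{k:\,2^k<f(t)/\lambda}m_k\,dt\ge2^{-q}\Psi_\lambda(x).
\]
Thus $\nu_{2\lambda}(z)\le2^qC\nu_\lambda(g)$ for all $\lambda$, that is, $\mu(z)\le2D_{2^qC}\,\mu(g)$.
\end{proof}

In particular, a linear map $T$ between noncommutative spaces that is bounded on $L_p$ and on $L_q$ is bounded on $E$: apply \eqref{cheb} to $Tx=T(x^{>\lambda})+T(x^{\le\lambda})$.

\subsection{Noncommutative martingales}

In this subsection $E$ is any admissible space. Let $(\M_n)_{n\ge1}$ be an increasing sequence of von Neumann subalgebras generating $\M$, with trace preserving conditional expectations $\E_n$. We set $\E_0=\E_1$, $\Delta_1=\E_1$, and $\Delta_n=\E_n-\E_{n-1}$ for $n\ge2$.

An \emph{$E(\M)$-martingale} is a sequence $x=(x_n)$ in $E(\M)$ with $\E_n(x_{n+1})=x_n$. Its differences are $dx_n=\Delta_n x_n$, and it is \emph{bounded} if $\|x\|_E=\sup_n\|x_n\|_E<\infty$. As usual, bounded martingales are identified with their limits in $L_p(\M)+L_q(\M)$; by \eqref{kothe}, these limits are exactly the elements of $E(\M)$, with the same norm. A martingale is \emph{finite} if only finitely many of its differences are nonzero.

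Our test space is $\F=\bigcup_N\F_N$, where $\F_N=L_1(\M_N)\cap\M_N$. For $y\in\F_N$, put
\[
\langle x,y\rangle=\tau(y^*x_N)=\sum_n\tau(dy_n^*\,dx_n).
\]
Applying \eqref{kothe} in each $\M_N$ gives
\begin{equation}\label{norming}
\|x\|_E=\sup\{|\langle x,y\rangle|:\ y\in\F,\ \|y\|_{E^\times}\le1\}.
\end{equation}

\begin{remark}\label{repr}
A conjugate-linear functional on $\F$ that is $\|\cdot\|_{E^\times}$-bounded on each $\F_N$ equals $\langle x,\cdot\rangle$ for a unique $E(\M)$-martingale $x$. Indeed, by \eqref{incl} for $E^\times$ and $L_p$-duality, its restriction to $\F_N$ is given by a unique $x_N\in L_1(\M_N)+\M_N$. Then $x_N\in E(\M)$ by \eqref{kothe}, and $\E_N(x_{N+1})=x_N$ by uniqueness.
\end{remark}

We regard a sequence $u=(u_n)$ as an operator over $\M\ot\ell_\infty$; this is the meaning of $\|u\|_E$ and $\Psi_\lambda(u)$. For a finite sequence in $L_2(\M)+\M$, define
\[
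\sigma(u)=\Big(\sum_n\E_{n-1}|u_n|^2\Big)^{1/2},\qquad Pu=\sum_n\Delta_nu_n .
\]

The conditioned square functions of an $E(\M)$-martingale are given by $s_c(x)^2=\sum_n\E_{n-1}|dx_n|^2$ and $s_r(x)=s_c(x^*)$. Since $|dx_n|^2$ need not be integrable, this is read as an increasing limit:
\[
s_c(x)^2=\sup_k\sigma(d^{(k)}x)^2,\qquad d^{(k)}x=\big(dx_n\,\chi_{(1/k,k]}(|dx_n|)\big)_{n\le k}.
\]
By \eqref{incl}, the terms of $d^{(k)}x$ lie in $L_1(\M)\cap\M$ and converge to those of $dx$ in $L_1(\M)+\M$. By normality, $s_c(x)=\sigma(dx)$ for a finite martingale in $L_2(\M)+\M$. Set
\[
\|x\|_{\h_E^d}=\|dx\|_E,\qquad \|x\|_{\h_E^c}=\sup_k\|\sigma(d^{(k)}x)\|_E,\qquad \|x\|_{\h_E^r}=\|x^*\|_{\h_E^c}.
\]
By the Fatou property, $\|x\|_{\h_E^c}$ is finite exactly when $s_c(x)$ exists in $E(\M)$, and then it equals $\|s_c(x)\|_E$. Likewise,
\begin{equation}\label{stop}
\|x\|_{\h_E^w}=\sup_N\|x_N\|_{\h_E^w},\qquad w\in\{d,c,r\}.
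\end{equation}
Let $\h_E^w(\M)$ consist of the $E(\M)$-martingales with $\|x\|_{\h_E^w}<\infty$. The space $\h_E(\M)$ is the intersection of these three spaces if $p_E>2$ and their sum if $q_E<2$. Accordingly, $\|x\|_{\h_E}$ is the right side of \eqref{upper} or of \eqref{lower}. As in \cite{RWX}, we do not define these spaces as completions; that variant is treated in Section~4.

The map $P$ has the following properties:
\begin{equation}\label{P}
\|Pu\|_2\le\|u\|_2=\|\sigma(u)\|_2,\qquad s_c(Pu)^2\le\sigma(u)^2,\qquad \|Pu\|_{\h_E^d}\lesssim\|u\|_E .
\end{equation}
The first is orthogonality. The second follows from $\E_{n-1}|\Delta_nu_n|^2\le\E_{n-1}|\E_nu_n|^2\le\E_{n-1}|u_n|^2$. The third holds in every $L_p$ with constant $2$, hence in $E$ by interpolation. If the terms of $u$ lie in $L_1(\M)\cap\M$, then $Pu\in\F$ and
\begin{equation}\label{Ppair}
\langle x,Pu\rangle=\sum_n\tau(u_n^*\,dx_n).
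\end{equation}

Next comes the conditional Cauchy--Schwarz inequality, which is well known; compare \cite{Ju,CR}.

\begin{lemma}\label{CS}
For finite sequences $u,v$ in $L_1(\M)\cap\M$,
\[
\Big|\sum_n\tau(u_n^*v_n)\Big|\le\|\sigma(u)\|_{E^\times}\|\sigma(v)\|_E,\qquad
\|\sigma(u+v)\|_E\le\|\sigma(u)\|_E+\|\sigma(v)\|_E .
\]
\end{lemma}

\begin{proof}
Write $[u,v]=\sum_n\E_{n-1}(u_n^*v_n)$. By complete positivity, the matrix $\left(\begin{smallmatrix}[u,u]&[u,v]\\ {}[v,u]&[v,v]\end{smallmatrix}\right)$ is positive. Hence $[u,v]=\sigma(u)\kappa\sigma(v)$ for a contraction $\kappa\in\M$, and H\"older's inequality gives the first claim. For $s=\sigma(u+v)$, we get
\[
s^2=[u+v,u]+[u+v,v]=s\big(\kappa_1\sigma(u)+\kappa_2\sigma(v)\big)
\]
with contractions $\kappa_1,\kappa_2$. Thus $s=\chi_{(0,\infty)}(s)\big(\kappa_1\sigma(u)+\kappa_2\sigma(v)\big)$, which gives the second.
\end{proof}

Stein's inequality \cite[Theorem~2.3]{PX} states that, for $1<p<\infty$ and finite sequences $(a_n)$ in $L_p(\M)$,
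\begin{equation}\label{stein}
\Big\|\Big(\sum_n|\E_{n-1}(a_n)|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_n|a_n|^2\Big)^{1/2}\Big\|_p .
\end{equation}
Both \eqref{stein} and \eqref{JX}, which is \cite[Theorem~5.1]{JX}, pass from finite to semifinite traces by compressing with projections of finite trace in $\M_1$. Interpolating the linear map $(a_{ij})\mapsto\sum_n\E_{n-1}(a_{n1})\otimes e_{n1}$ on matrices over $\M$ shows that \eqref{stein} also holds with $\|\cdot\|_E$ in place of $\|\cdot\|_p$.

The following observation drives the whole proof.

\begin{lemma}\label{mult}
For a finite sequence $u$ in $\M$ and $h\in\M$, let $u\circ h=(u_n\E_{n-1}(h))_n$. Then
\[
\|\sigma(u\circ h)\|_E\lesssim\|\sigma(u)h\|_E .
\]
\end{lemma}

\begin{proof}
Let $r_n=(\E_{n-1}|u_n|^2)^{1/2}$, which lies in the range of $\E_{n-1}$. Then
\[
\sigma(u\circ h)^2=\sum_n|r_n\E_{n-1}(h)|^2=\sum_n|\E_{n-1}(r_nh)|^2,\qquad \sum_n|r_nh|^2=|\sigma(u)h|^2 .
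\]
Apply Stein's inequality in $E$ to $a_n=r_nh$.
\end{proof}

Its first application is to duality.

\begin{proposition}\label{dual}
For an $E(\M)$-martingale $x$ and $w\in\{d,c,r\}$, let
\[
A_w(x)=\sup\{|\langle x,y\rangle|:\ y\in\F,\ \|y\|_{\h^w_{E^\times}}\le1\}.
\]
Then $A_w(x)\le\|x\|_{\h_E^w}\lesssim A_w(x)$, infinite values being allowed.
\end{proposition}

\begin{proof}
For $w=d$, the first inequality is H\"older's. If $u$ is a finite sequence in $L_1(\M)\cap\M$, then \eqref{Ppair} and \eqref{P} give $|\sum_n\tau(u_n^*dx_n)|\lesssim A_d(x)\|u\|_{E^\times}$. The second inequality follows from \eqref{kothe} and \eqref{stop}.

For $w=c$, the first inequality follows by applying Lemma~\ref{CS} to $dy$ and $d^{(k)}x$ and letting $k\to\infty$. For the second, fix $k$ and put $u=d^{(k)}x$ and $s=\sigma(u)$. Given $\varepsilon>0$ and $f\in L_1(\M)\cap\M$ with $\|f\|_{E^\times}\le1$, take
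\[
h=(s+\varepsilon)^{-1}f,\qquad y=P(u\circ h)\in\F .
\]
By \eqref{P} and Lemma~\ref{mult}, $\|y\|_{\h^c_{E^\times}}\lesssim\|sh\|_{E^\times}\le1$. Since $u_n^*dx_n=|u_n|^2$, \eqref{Ppair} gives
\[
\langle x,y\rangle=\sum_n\tau\big(\E_{n-1}(h^*)|u_n|^2\big)=\tau(h^*s^2)=\tau\big(f^*(s+\varepsilon)^{-1}s^2\big).
\]
Letting $\varepsilon\to0$, we obtain $|\tau(f^*s)|\lesssim A_c(x)$. By \eqref{kothe}, $\|\sigma(d^{(k)}x)\|_E\lesssim A_c(x)$ for every $k$. The case $w=r$ follows by taking adjoints.
\end{proof}

Its second application is the truncation described in the introduction. From now on, $\Psi_\lambda$ is formed with the exponents $2$ and $q$, where $2<q<\infty$.

\begin{theorem}\label{trunc}
Let $x$ be a finite self-adjoint martingale in $L_2(\M)+L_q(\M)$. For every $\lambda>0$ there is a decomposition $x=y+z$ with
\[
\lambda^{-2}\|y\|_2^2+\lambda^{-q}\|z\|_q^q\lesssim\Psi_\lambda(dx)+\Psi_\lambda(s_c(x)).
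\]
\end{theorem}

\begin{proof}
Define
\[
u=(dx)^{\le\lambda},\qquad s=\sigma(u),\qquad e=\chi_{[0,\lambda]}(s),\qquad v_n=\E_{n-1}(e),\qquad g_n=v_nu_nv_n,
\]
and let $z=Pg$ and $y=x-z=P(dx-g)$.

Since $0\le v_n\le1$, we have $\|g\|_q\le\|u\|_q$ and $\sigma(g)^2\le\sigma(u\circ e)^2$. The martingale $z$ is self-adjoint, so \eqref{JX}, \eqref{P} and Lemma~\ref{mult} for $L_q$ give
\[
\|z\|_q\lesssim\|g\|_q+\|\sigma(g)\|_q\lesssim\|u\|_q+\|se\|_q=\|(dx)^{\le\lambda}\|_q+\|s^{\le\lambda}\|_q .
\]
For $y$, write
\[
dx_n-g_n=(dx_n-u_n)+u_n(1-v_n)+\big(u_n(1-v_n)\big)^*v_n ,
\]
and note that $(u_n(1-v_n))_n=u\circ(1-e)$. By \eqref{P} and Lemma~\ref{mult} for $L_2$,
\[
\|y\|_2\le\|dx-u\|_2+2\|\sigma(u\circ(1-e))\|_2\lesssim\|(dx)^{>\lambda}\|_2+\|s^{>\lambda}\|_2 .
\]
These two estimates give the bound $\Psi_\lambda(dx)+\Psi_\lambda(s)$. Finally, $u_n^2\le dx_n^2$ implies $s^2\le s_c(x)^2$, so $\Psi_\lambda(s)\le\Psi_\lambda(s_c(x))$.
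\end{proof}

\section{Burkholder's inequalities in symmetric spaces}

We can now prove \eqref{upper} and \eqref{lower}.

\begin{theorem}[{\cite[Theorem~3.1]{RW}}]\label{main}
Let $E$ be a symmetric Banach function space on $(0,\infty)$ with the Fatou property, whose Boyd indices satisfy $1<p_E\le q_E<2$ or $2<p_E\le q_E<\infty$. Then the bounded $E(\M)$-martingales are exactly the elements of $\h_E(\M)$, and
\[
\|x\|_E\simeq\|x\|_{\h_E}
\]
with constants depending only on $E$.
\end{theorem}

There are two inequalities in each range. We treat the upper range first; Parts~III and~IV are then dual to Parts~I and~II.

\subsection{The case $2<p_E\le q_E<\infty$}

Fix a finite $q>q_E$, so that Lemma~\ref{boyd} applies with the exponents $2$ and $q$. By \eqref{stop}, it suffices to consider a finite martingale $x\in E(\M)\subseteq L_2(\M)+L_q(\M)$.

\medskip
\noindent\textbf{Part I.} \emph{We have $\|x\|_{\h_E}\lesssim\|x\|_E$.}

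By \eqref{JX}, the linear map $x\mapsto dx$ is bounded on $L_2$ and on $L_q$, hence on $E$. Next, $s_c(x)^2\le2s_c(x^{>\lambda})^2+2s_c(x^{\le\lambda})^2$. So \eqref{cheb} and \eqref{JX} give
\[
\nu_{2\lambda}(s_c(x))=\nu_{4\lambda^2}(s_c(x)^2)\le\nu_\lambda\big(s_c(x^{>\lambda})\big)+\nu_\lambda\big(s_c(x^{\le\lambda})\big)\lesssim\Psi_\lambda(x).
\]
By Lemma~\ref{boyd}, $\|s_c(x)\|_E\lesssim\|x\|_E$. The same estimate for $x^*$ bounds $s_r(x)$.

\medskip
\noindent\textbf{Part II.} \emph{We have $\|x\|_E\lesssim\|x\|_{\h_E}$.}

By Proposition~\ref{dual}, $\|\cdot\|_{\h_E}$ is equivalent to $\max_wA_w$, which is subadditive and invariant under adjoints. Passing to real and imaginary parts, we may therefore assume $x=x^*$. By Theorem~\ref{trunc} and \eqref{cheb},
\[
\nu_{2\lambda}(x)\lesssim\Psi_\lambda\big(dx\oplus s_c(x)\big),\qquad\lambda>0 .
\]
Lemma~\ref{boyd} gives $\|x\|_E\lesssim\|dx\oplus s_c(x)\|_E\le\|dx\|_E+\|s_c(x)\|_E$.

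\subsection{The case $1<p_E\le q_E<2$}

The Boyd indices of $E^\times$ now lie in $(2,\infty)$, so Parts~I and~II apply to $E^\times$.

\medskip
\noindent\textbf{Part III.} \emph{We have $\|x\|_E\lesssim\|x\|_{\h_E}$.}

Let $x=x^d+x^c+x^r$ and $y\in\F$. By Proposition~\ref{dual} and Part~I,
\[
|\langle x,y\rangle|\le\sum_w\|x^w\|_{\h_E^w}\|y\|_{\h_{E^\times}^w}\lesssim\|y\|_{E^\times}\sum_w\|x^w\|_{\h_E^w}.
\]
Apply \eqref{norming} and take the infimum over the decompositions.

\medskip
\noindent\textbf{Part IV.} \emph{We have $\|x\|_{\h_E}\lesssim\|x\|_E$.}

Let $x$ be a bounded $E(\M)$-martingale. By Part~II,
\[
|\langle x,y\rangle|\lesssim\|x\|_E\max_w\|y\|_{\h^w_{E^\times}},\qquad y\in\F .
\]
By Lemma~\ref{CS} and Part~I, $\max_w\|y^w\|_{\h^w_{E^\times}}$ is a finite norm on the triples $(y^d,y^c,y^r)\in\F^3$. Extend the functional $(y,y,y)\mapsto\langle x,y\rangle$ to $\F^3$ by the Hahn--Banach theorem. This gives $\langle x,\cdot\rangle=\ell_d+\ell_c+\ell_r$, where
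\[
|\ell_w(y)|\lesssim\|x\|_E\|y\|_{\h^w_{E^\times}},\qquad y\in\F .
\]
By Part~I, each $\ell_w$ is bounded for $\|\cdot\|_{E^\times}$. By Remark~\ref{repr}, $\ell_w=\langle x^w,\cdot\rangle$ for an $E(\M)$-martingale $x^w$, and $x=x^d+x^c+x^r$. Finally, Proposition~\ref{dual} gives
\[
\|x^w\|_{\h_E^w}\lesssim A_w(x^w)\lesssim\|x\|_E .
\]
This completes the proof of Theorem~\ref{main}.\qed

\section{Further remarks}

In \cite{RW}, the theorem is announced in the form \eqref{upper}--\eqref{lower}, but $\h_E^c(\M)$ and $\h_E^r(\M)$ are then defined by completing the elements of $\F$ of finite norm. Our argument covers that definition too. Let $E_0(\M)$ be the closure of $\F$ in $E(\M)$. By martingale convergence, it contains the space $L_p(\M)\cap L_q(\M)$ of \eqref{incl}. So $E_0(\M)=E(\M)$ whenever that intersection is dense in $E(\M)$. This density holds for separable $E$, and it is used in \cite{RW}.

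\begin{proposition}\label{compl}
Let $E$ be as in Theorem~\ref{main}, and form $\h_E(\M)$ from the completed column and row spaces. Then $E_0(\M)\subseteq\h_E(\M)\subseteq E(\M)$, and the norms of both inclusions are bounded in terms of $E$ alone. In particular, Theorem~\ref{main} holds with this definition whenever $E_0(\M)=E(\M)$.
\end{proposition}

\begin{proof}
The first inequality of Proposition~\ref{dual} extends to the completions by continuity. The second inclusion then follows as in Part~III if $q_E<2$, and from Proposition~\ref{dual} and Part~II if $p_E>2$. If $p_E>2$, the first inclusion follows from Part~I by density.

Suppose that $q_E<2$. For $x\in\F$, let $\rho(x)$ be the infimum in \eqref{lower} restricted to $x^d,x^c,x^r\in\F$. Fix $x\in\F$, and choose a conjugate-linear functional $\ell$ on $\F$ with $\ell(x)=\rho(x)$ and $|\ell|\le\rho$. Then $|\ell(a)|\le\|a\|_{\h_E^w}$ for all $a\in\F$ and all $w$. Since $\|a\|_{\h_E^d}\le2N\|a\|_E$ on $\F_N$, Remark~\ref{repr} gives $\ell=\langle y,\cdot\rangle$ for an $E^\times(\M)$-martingale $y$. Proposition~\ref{dual} and Part~II, both for $E^\times$, give $\|y\|_{E^\times}\lesssim1$. Hence $\rho(x)\lesssim\|x\|_E$.

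A general $x\in E_0(\M)$ is the sum of a series in $\F$ whose norms add up to at most $2\|x\|_E$. Decomposing each term gives three absolutely convergent series, one in each Hardy space.
\end{proof}

\begin{remark}
With completions, the equality $\h_E(\M)=E(\M)$ can fail for nonseparable $E$, in either range. This is why we stated Theorem~\ref{main} with the definitions of Section~2. Take $E=L_{p,\infty}$.

If $2<p<\infty$, let $\M_n=\M=L_\infty(0,\infty)$ for all $n$. Then $s_c(x)=|x|$, so the completed column space is $E_0(\M)$. It does not contain $t^{-1/p}$.

If $1<p<2$, let $\M_1$ be generated by a partition $(\Omega_j)_{j\ge1}$ of a probability space, with $\tau(\chi_{\Omega_j})=2^{-j}$. Obtain $\M_n$ by adjoining independent symmetric signs $\varepsilon_2,\dots,\varepsilon_n$, independent of $\M_1$. Put
\[
G_j=j^{-1/2}(\varepsilon_2+\dots+\varepsilon_{j+1})\chi_{\Omega_j},\qquad x=\sum_j2^{j/p}G_j,\qquad y^{(j)}=2^{j/p'}G_j .
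\]
Chebyshev's inequality gives $\nu_\lambda(x)\le\sum_j2^{-j}\min\{1,2^{2j/p}\lambda^{-2}\}\lesssim\lambda^{-p}$, so $x\in E(\M)$. By Khintchine's inequality, $(y^{(j)})$ is bounded in $E^\times(\M)=L_{p',1}(\M)$. Moreover, $\|y^{(j)}\|_1\to0$ and $\|y^{(j)}\|_{\h^d_{E^\times}}\simeq j^{1/p'-1/2}\to0$. Thus $\langle a,y^{(j)}\rangle\to0$ for every $a\in\h_E^d(\M)+E_0(\M)$, a space that contains the completed sum. But $\langle x,y^{(j)}\rangle=1$ for all $j$.
\end{remark}

\begin{remark}
The method also reaches the endpoint $2$, first obtained in \cite{RWX}. We have
\[
\Psi_\lambda(f)\simeq\inf\{\lambda^{-2}\|f_0\|_2^2+\lambda^{-q}\|f_1\|_q^q:\ f=f_0+f_1\}.
\]
So the splittings in Parts~I and~II give $\Psi_\lambda(z)\lesssim\Psi_\lambda(f)$ for all $\lambda$, where $(z,f)$ is $(dx,x)$, $(s_c(x),x)$ or, for self-adjoint $x$, $(x,dx\oplus s_c(x))$. Let $K$ be the $K$-functional of $(L_2,L_q)$. With $t=\theta^{1/2-1/q}$ and $\lambda=\theta^{-1/2}K(f,t)$, we get $\Psi_\lambda(z)\lesssim\Psi_\lambda(f)\lesssim\theta$, and therefore $K(z,t)\lesssim K(f,t)$ for all $t>0$. By Sparr's theorem \cite{Sp}, this implies $\|z\|_E\lesssim\|f\|_E$ for every interpolation space $E$ of $(L_2,L_q)$. Thus \eqref{upper} holds for all such spaces with the Fatou property, and Parts~III and~IV give \eqref{lower} for their K\"othe duals.
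\end{remark}

\end{document}
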